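\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tRic}{\tilde{\mathrm{Ric}}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\begin{document}

\title{The radius of stable constant mean curvature hypersurfaces in manifolds of dimension at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a radius estimate for stable constant mean curvature hypersurfaces in six-dimensional Riemannian manifolds, assuming of the ambient space only a lower bound on its sectional curvature. In particular, in every $6$-manifold of nonnegative sectional curvature, a complete hypersurface of nonzero constant mean curvature and finite index is compact. If the sectional curvature is at least $-1$ and the ambient dimension is $4$, $5$ or $6$, the same holds when $H^2>\frac{466}{465}$, $\frac{60}{59}$ or $\frac{16}{15}$, respectively. These ranges are new even in hyperbolic space.
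\end{abstract}

\section{Introduction}

By the work of da Silveira \cite{ds} and of L\'opez and Ros \cite{lr}, a complete noncompact weakly stable surface of constant mean curvature (CMC) in $\mathbb R^3$ is a plane. Do Carmo \cite{dc} asked whether a complete noncompact stable CMC hypersurface of $\mathbb R^{n+1}$ must be minimal. For $n=3,4$ this was proved by Cheng \cite{ch} and by Elbert, Nelli and Rosenberg \cite{enr}. Their argument bounds the radius of a stable geodesic ball, and it applies in any manifold $N^{n+1}$ of nonnegative sectional curvature.

That argument stops at $n=5$. In this dimension Cheng, Cheung and Zhou \cite{ccz} used harmonic functions to show that a complete noncompact weakly stable hypersurface with $H\ne0$ has only one end, when $N^6$ has nonnegative sectional curvature and bounded geometry. Whether such hypersurfaces exist was left open. Chen, Hong and Li \cite{chl} excluded them in $\mathbb R^6$. Miranda \cite{mi} excluded them in the product of a closed manifold of nonnegative sectional curvature with a Euclidean space, and obtained partial results in other manifolds of bounded curvature; see also Hong and Yan \cite{hy}. The proofs in \cite{chl} and \cite{mi} use $\mu$-bubbles and the stable Bernstein theorem in $\mathbb R^6$. More recently Wang \cite{w} treated space forms for $n\le 6$, and Nelli and Pontuale \cite{np} treated $\mathbb R^{n+1}$ for $n\le 11$. Both use Simons' identity, which in a general manifold contains terms that a lower curvature bound does not control.

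In this paper we settle the case $n=5$ with no further assumption on $N$. Throughout, $H$ is the average of the principal curvatures and $\tilde K$ is the sectional curvature of $N$. First, we obtain

\begin{thm}\label{A}(Th.\ref{six}) Let $N^6$ be any Riemannian manifold with $\tilde K\ge0$. Then every complete noncompact CMC hypersurface of finite index immersed in $N$ is minimal. In particular this holds for every weakly stable one.
\end{thm}

Thus the five-dimensional hypersurfaces of \cite[Theorem 0.1(1)]{ccz} do not exist. Theorem \ref{A} follows from a local estimate, which also allows negative curvature. Put
\[
\tau_3=\frac{466}{465},\qquad \tau_4=\frac{60}{59},\qquad \tau_5=\frac{16}{15}.
\]

\begin{thm}\label{B}(Th.\ref{radius}) Let $n=3,4$ or $5$, let $\tau>\tau_n$, and let $N^{n+1}$ satisfy $\tilde K\ge-k$ with $k\ge0$. Let $M$ be a two-sided CMC hypersurface immersed in $N$ with $H^2\ge\tau k$. If a relatively compact geodesic ball $B_p(r)$ of $M$ is strongly stable, then
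\[
\lambda_1(B_p(r))\le \frac{C}{r^2}\qquad\text{and}\qquad |H|\,r\le C,
\]
where $\lambda_1$ is the first Dirichlet eigenvalue of the Laplacian and $C=C(n,\tau)$.
\end{thm}

When $k=0$ there is no restriction on $H$, and $C$ is universal. Next we bound the diameter by the index.

\begin{thm}\label{C}(Th.\ref{index}) Let $N$ and $M$ be as in Theorem \ref{B}, with $H\neq0$. If $M$ is complete and has finite index, then it is compact, and
\[
\diam M\le C(n,\tau)\,\frac{\Ind(M)}{|H|}.
\]
\end{thm}

\begin{cor}\label{D}(Cor.\ref{hyp}) A complete weakly stable CMC hypersurface of the hyperbolic space $\mathbb H^{n+1}$, $n=3,4,5$, with $H^2>\tau_n$ is a geodesic sphere.
\end{cor}

For $k=1$, compactness was previously known for $H^2$ above the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & n=3&n=4&n=5\\ \hline
\text{Cheng \cite{ch}} & 10/9&7/4&\\
\text{Deng \cite{de}} & 64/63&175/148&\\
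\text{Miranda \cite{mi}, cocompact isometry group} & & &49/25\\
\text{Wang \cite{w}, }N=\mathbb H^{n+1} &251/250&207/200&29/25
\end{array}
\]
Each entry is larger than the corresponding $\tau_n$. Horospheres show that $\tau_n$ cannot be replaced by a number less than $1$. We do not claim that the $\tau_n$ are optimal, and our proof does not reach $n\ge6$ (see Remark \ref{limit}).

The combination of Bochner's formula with stability goes back to Schoen and Yau \cite{sy}. Munteanu, Sung and Wang \cite{msw} applied it to the Green function to estimate the bottom of the spectrum of stable minimal hypersurfaces. We follow the framework of \cite{hlw}, \cite{w} and, most closely, \cite{np}. From \cite{np} we take the weight $u\eta^4$, the shifted Hessian of $\log u$, the form of the test function, and the use of a resolvent as the weight.

Two points are different. First, we use neither Simons' identity nor the Bianchi identity. The second fundamental form is differentiated only once, through the contracted Codazzi equation, which in space forms is also used in \cite{w}. In a general manifold this produces one extra term, linear in the curvature of $N$. That term is absorbed by the nonnegative curvature terms of the Gauss equation and of the stability inequality, however large the curvature is. Second, we keep the resulting inequality for all positive functions, and show that it implies an eigenvalue bound at every scale. This gives a local estimate with no control of volumes.

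The paper is organized as follows. Section 1 fixes notation and records the structure equations. In Section 2 we prove an integral inequality on stable CMC hypersurfaces. In Section 3 we show that on any Riemannian manifold this inequality bounds the first eigenvalue of balls. Section 4 contains the proofs of the results above.

\section{Preliminaries}

Let $M^n$ be a connected manifold without boundary, isometrically immersed in $N^{n+1}$ with a unit normal field $\nu$. Such a field always exists when $H\ne0$. Let $A$ be the shape operator, assume that $H=\frac1n\tr A$ is constant, and put $\Phi=A-HI$. We write $\Ric$ for the Ricci tensor of $M$, and $\tilde R$, $\tRic$ for the curvature and Ricci tensors of $N$. Our sign convention is that $\tilde R(X,Y,Y,X)$ is the sectional curvature for orthonormal $X,Y$. Balls $B_p(r)$ are intrinsic. The manifold $N$ is never assumed complete, and $M$ only when this is stated.

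\begin{Def} For a compactly supported Lipschitz function $\varphi$ on $M$ let
\[
Q(\varphi)=\int_M|\nabla\varphi|^2-\big(\tRic(\nu,\nu)+|A|^2\big)\varphi^2 .
\]
An open set $\Omega\subset M$ is strongly stable if $Q(\varphi)\ge0$ whenever $\varphi$ is supported in $\Omega$. The hypersurface is weakly stable if $Q(\varphi)\ge0$ whenever $\int_M\varphi=0$. The index $\Ind(M)$ is the supremum of the dimensions of the spaces on which $Q$ is negative definite.
\end{Def}

Since $\int_M\varphi=0$ is one linear condition, a weakly stable hypersurface has index at most one.

We use the notation
\[
\theta=\frac{n-1}{n}.
\]
If $T$ is a traceless symmetric endomorphism, each eigenvalue is minus the sum of the other $n-1$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{traceless}
|TX|^2\le\theta\,|T|^2|X|^2 .
\end{equation}

Assume from now on that $\tilde K\ge-k$, and put $\Lambda=H^2-k$. For an orthonormal basis $e_1,\dots,e_n$ of $T_pM$ define a symmetric bilinear form on $T_pN$ by
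\[
q(X,Y)=\sum_{i=1}^n\Big\{\tilde R(X,e_i,e_i,Y)+k\big(\langle X,Y\rangle-\langle X,e_i\rangle\langle Y,e_i\rangle\big)\Big\}.
\]

\begin{lem}\label{structure} The form $q$ is nonnegative, and for every $X\in T_pM$,
\begin{align}
\Ric(X,X)&=q(X,X)+(n-1)\Lambda|X|^2+(n-2)H\Phi(X,X)-|\Phi X|^2,\label{gauss}\\
\tRic(\nu,\nu)+|A|^2&=q(\nu,\nu)+n\Lambda+|\Phi|^2,\label{pot}\\
\langle\dv\Phi,X\rangle^2&\le q(X,X)\,q(\nu,\nu).\label{codazzi}
\end{align}
\end{lem}

\begin{proof} Each summand of $q$ is a nonnegative form because $\tilde K\ge-k$. The Gauss equation reads
\[
\Ric(X,X)=q(X,X)-(n-1)k|X|^2+nH\langle AX,X\rangle-|AX|^2,
\]
and substituting $A=\Phi+HI$ gives \eqref{gauss}. Equation \eqref{pot} follows from $q(\nu,\nu)=\tRic(\nu,\nu)+nk$ and $|A|^2=|\Phi|^2+nH^2$. Since $H$ is constant, the contracted Codazzi equation gives
\[
|\langle\dv\Phi,X\rangle|=|\tRic(X,\nu)|=|q(X,\nu)|.
\]
So \eqref{codazzi} is the Cauchy--Schwarz inequality for $q$.
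\end{proof}

\section{An integral inequality on stable CMC hypersurfaces}

In this section $n=3,4$ or $5$. Put
\[
\beta=(n-2)\theta,\qquad a=\frac1{n-1}-\frac\theta4,\qquad c_n=\frac{\beta^2}{4(1-\theta^2)} .
\]
We begin with the algebraic fact that determines $\tau_n$.

\begin{lem}\label{algebra} Let $\tau>\tau_n$. There are $c>c_n$ and $\delta>0$, depending only on $n$ and $\tau$, such that if $H^2\ge\tau k\ge0$ then
\[
a t^2+\Big(2(n-1)\Lambda-\frac c4H^2\Big)t+ncH^2\Lambda\ \ge\ \delta\,(t^2+H^4)\qquad\text{for all }t\ge0 .
\]
\end{lem}

\begin{proof} Let $y=1-1/\tau$ and $y_n=1-1/\tau_n$, so that $y>y_n$ and $\Lambda\ge yH^2$. The left side is at least $P_{y,c}(t,H^2)$, where
\[
P_{y,c}(t,s)=at^2+\Big(2(n-1)y-\frac c4\Big)ts+ncy\,s^2 .
\]
The constants are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc|c}
n&\beta&c_n&a&y_n&P_{y_n,c_n}(t,s)\\ \hline
3&\frac23&\frac15&\frac13&\frac1{466}&\frac13t^2-\frac{193}{4660}ts+\frac3{2330}s^2\\
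4&\frac32&\frac97&\frac7{48}&\frac1{60}&\frac7{48}t^2-\frac{31}{140}ts+\frac3{35}s^2\\
5&\frac{12}5&4&\frac1{20}&\frac1{16}&\frac1{20}(t-5s)^2
\end{array}
\]
The discriminants of the first two forms are $(37249-37280)/4660^2$ and $(961-980)/140^2$, so all three are nonnegative. Hence
\[
P_{y,c_n}=P_{y_n,c_n}+(y-y_n)\big(2(n-1)ts+nc_ns^2\big)
\]
is positive when $t\ge0$ and $s>0$. It is also positive when $t>0$ and $s=0$, because $a>0$. By compactness, $P_{y,c}$ is still positive on the arc $\{t,s\ge0,\ t^2+s^2=1\}$ for $c$ slightly larger than $c_n$. The lemma follows by homogeneity.
\end{proof}

\begin{prop}\label{rellich} Let $\tau>\tau_n$, $\tilde K\ge-k$ and $H^2\ge\tau k\ge0$, and let $\Omega\subset M$ be strongly stable. Then for every positive $u\in C^2(\Omega)$ and every Lipschitz $\eta\ge0$ with compact support in $\Omega$,
\begin{equation}\label{main}
\int_\Omega u\,\eta^4|\nabla\log u|^4\le C_0\int_\Omega\Big(\eta^4\frac{(\Delta u)^2}{u}+u|\nabla\eta|^4\Big),
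\end{equation}
where $C_0=C_0(n,\tau)$.
\end{prop}

\begin{proof} By $C^2$ approximation near the support of $\eta$ we may assume that $u$ is smooth. Fix $c$ as in Lemma \ref{algebra}. Below, $C$ denotes constants that depend only on $n$ and $\tau$.

\medskip\noindent{\it Step 1: notation and error terms.} Put
\[
b=\nabla\log u,\qquad t=|b|^2,\qquad B=\nabla^2\log u,\qquad f=\frac{\Delta u}{u}.
\]
Then $\tr B=f-t$ and $\nabla t=2Bb$. Define a symmetric tensor $Z$ by
\begin{equation}\label{Z}
B=Z-\frac{tI-b\otimes b}{n-1}+\frac fn I .
\end{equation}
It is traceless, and $Bb=Zb+\frac fnb$. Let
\[
W=t^2+|Z|^2+H^2|\Phi|^2+H^4+f^2,
\]
\[
\mathcal E=\int u\eta^4W,\qquad \mathcal R=\int u\big(\eta^4f^2+|\nabla\eta|^4\big).
\]
Both integrals are finite, and $|B|\le CW^{1/2}$. It suffices to prove that $\mathcal E\le C\mathcal R$.

For a function $F$ we write $F\preceq0$ if for every $\epsilon>0$
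\[
\int u\eta^4F\le\epsilon\,\mathcal E+C_\epsilon\mathcal R ,
\]
with $C_\epsilon$ depending only on $n,\tau,\epsilon$. We write $F\approx0$ if $F\preceq0$ and $-F\preceq0$. By Young's inequality,
\begin{equation}\label{young}
\int u\big(\eta^4|f|W^{1/2}+\eta^3|\nabla\eta|W^{3/4}+\eta^2|\nabla\eta|^2W^{1/2}\big)\le\epsilon\,\mathcal E+C_\epsilon\mathcal R .
\end{equation}
In particular $F\approx0$ whenever $|F|\le C|f|W^{1/2}$. For a smooth vector field $Y$ we have $u(\dv Y+\langle b,Y\rangle)=\dv(uY)$. Integrating this against $\eta^4$ and using \eqref{young}, we find that
\begin{equation}\label{div}
\dv Y+\langle b,Y\rangle\approx0\qquad\text{whenever }|Y|\le CW^{3/4}.
\end{equation}
For $Y=tb$ the left side of \eqref{div} is $2B(b,b)+tf$. Therefore
\begin{equation}\label{bb}
B(b,b)\approx0\qquad\text{and}\qquad Z(b,b)\approx0 .
\end{equation}

\medskip\noindent{\it Step 2: Bochner's formula.} We have
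\[
\dv(Bb)=|B|^2+\Ric(b,b)+\langle\nabla(f-t),b\rangle .
\]
So for $Y=Bb-fb$ the derivative of $f$ cancels, and
\[
\dv Y+\langle b,Y\rangle=|B|^2+\Ric(b,b)-B(b,b)-f^2 .
\]
By \eqref{Z},
\[
|B|^2=|Z|^2+\frac{t^2+2Z(b,b)}{n-1}+\frac{f^2-2ft}{n}.
\]
Now \eqref{div}, \eqref{bb} and \eqref{gauss} give
\begin{equation}\label{one}
|Z|^2+\frac{t^2}{n-1}+q(b,b)+(n-1)\Lambda t+(n-2)H\Phi(b,b)-|\Phi b|^2\approx0 .
\end{equation}

\medskip\noindent{\it Step 3: the divergence of $\Phi$.} Take $Y=H\Phi b$, for which $|Y|\le W^{3/4}$. Since $\Phi$ is traceless, \eqref{Z} gives $\langle\Phi,B\rangle=\langle\Phi,Z\rangle+\frac1{n-1}\Phi(b,b)$. Hence \eqref{div} becomes
\begin{equation}\label{two}
H\langle\dv\Phi,b\rangle+H\langle\Phi,Z\rangle+\frac1\theta H\Phi(b,b)\approx0 .
\end{equation}

\medskip\noindent{\it Step 4: stability.} The function $z=(\theta t+cH^2)^{1/2}$ is locally Lipschitz, and $z\nabla z=\theta Bb$. Its gradient vanishes almost everywhere on $\{b=0\}$. Where $b\ne0$ we have $|\nabla z|^2\le\theta|Bb|^2/t$. So by \eqref{traceless}, almost everywhere,
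\begin{equation}\label{kato}
|\nabla z|^2\le\theta^2|Z|^2+C|f|W^{1/2}.
\end{equation}
Let $\varphi=\eta^2\sqrt u\,z$. Then
\[
\nabla\varphi=\eta^2\sqrt u\,\Big(\nabla z+\frac z2b\Big)+2\eta\sqrt u\,z\nabla\eta ,
\]
\[
\Big|\nabla z+\frac z2b\Big|^2=|\nabla z|^2+\theta B(b,b)+\frac t4z^2 .
\]
Since $z\le CW^{1/4}$ and $|\nabla z+\frac z2b|\le CW^{1/2}$, the terms of $\int|\nabla\varphi|^2$ that contain $\nabla\eta$ are controlled by \eqref{young}. The inequality $Q(\varphi)\ge0$, together with \eqref{pot}, \eqref{bb} and \eqref{kato}, now gives
\begin{equation}\label{three}
\Big(q(\nu,\nu)+n\Lambda+|\Phi|^2-\frac t4\Big)(\theta t+cH^2)-\theta^2|Z|^2\preceq0 .
\end{equation}

\medskip\noindent{\it Step 5: conclusion.} Add \eqref{one} and \eqref{three} and subtract $\beta$ times \eqref{two}. The terms $H\Phi(b,b)$ cancel because $\beta=(n-2)\theta$. Using $n\theta=n-1$ we obtain
\begin{equation}\label{sum}
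S_1+S_2+S_3+S_4\preceq0,
\end{equation}
where
\begin{align*}
S_1&=\theta|\Phi|^2t-|\Phi b|^2,\\
S_2&=q(b,b)-\beta H\langle\dv\Phi,b\rangle+(\theta t+cH^2)\,q(\nu,\nu),\\
S_3&=(1-\theta^2)|Z|^2-\beta H\langle\Phi,Z\rangle+cH^2|\Phi|^2,\\
S_4&=at^2+\Big(2(n-1)\Lambda-\frac c4H^2\Big)t+ncH^2\Lambda .
\end{align*}
Here $S_1\ge0$ by \eqref{traceless}, and $S_2\ge0$ by \eqref{codazzi}, because $4c>\beta^2$. Since $4c(1-\theta^2)>\beta^2$, the term $S_3$ is a positive definite quadratic form in $Z$ and $H\Phi$. Finally $S_4\ge\delta(t^2+H^4)$ by Lemma \ref{algebra}. Hence
\[
S_1+S_2+S_3+S_4\ge\delta'(W-f^2)
\]
for some $\delta'=\delta'(n,\tau)>0$. Taking $\epsilon=\delta'/2$ in \eqref{sum} yields $\mathcal E\le C\mathcal R$.
\end{proof}

\begin{rema}\label{limit} Step 3 is what makes $n=5$ accessible. Without it, the terms $nH\langle Ab,b\rangle-|Ab|^2$ of the Gauss equation can only be bounded below by $-\frac{\sqrt{n-1}}2|A|^2t$, and this leaves the coefficient $\frac1{n-1}-\frac{\sqrt{n-1}}8$ for $t^2$, which vanishes when $n=5$. With Step 3 the coefficient is $a=\frac1{20}$. For $n=6$ one has $a=-\frac1{120}$, and the proof fails.
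\end{rema}

\section{A property of the first eigenvalue of balls}

In this section $M$ is an arbitrary Riemannian manifold. We make no assumption on its curvature or on the volume of its balls.

\begin{prop}\label{eigen} Let $B_p(R)$ be relatively compact in $M$. Suppose that \eqref{main} holds on $\Omega=B_p(R)$, with a constant $C_0$, for all $u$ and $\eta$ as in Proposition \ref{rellich}. Then $\lambda_1(B_p(R))\le C/R^2$, where $C$ depends only on $C_0$.
\end{prop}

\begin{proof} The function $\mu(r)=\lambda_1(B_p(r))$ is nonincreasing, and we may assume $\mu(R)>0$. Put
\[
\lambda=\min\Big\{1,\frac1{320\,C_0}\Big\},\qquad L=\frac{32}{\lambda}.
\]

{\it We claim that if $r'=r+L/\sqrt{\mu(r)}\le R$, then $\mu(r')\le\frac14\mu(r)$.}

Inequality \eqref{main} is invariant under scaling of the metric, so we may assume $\mu(r)=1$ and $r'=r+L$. Suppose that $\mu(r')>\frac14$.

Choose a smooth connected domain $D$, relatively compact in $B_p(r)$, with $\lambda_1(D)\le2$. Let $\psi\ge0$ be its first eigenfunction, normalized by $\int\psi=1$ and extended by zero. It is a Lipschitz function. Let $D'$ be a smooth, connected, relatively compact domain containing $\overline{B_p(r')}$, where we take $D'=M$ if $M$ is compact. Solve
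\begin{equation}\label{res}
\lambda u-\Delta u=\lambda\psi\quad\text{in }D',\qquad u=0\quad\text{on }\partial D'.
\end{equation}
The solution is of class $C^2$ and positive in $D'$. Its outward normal derivative is nonpositive, so integrating \eqref{res} gives $\int u\le1$. On $D$ we have
\[
(\lambda-\Delta)\Big(u-\frac\lambda3\psi\Big)=\lambda\Big(1-\frac{\lambda+\lambda_1(D)}3\Big)\psi\ge0 ,
\]
so $u\ge\frac\lambda3\psi$ by the maximum principle. Hence
\[
\int\frac{(\Delta u)^2}u=\lambda^2\int\frac{(u-\psi)^2}{u}\le\int(\lambda^2u+3\lambda\psi)\le4\lambda .
\]

Let $0\le\eta\le1$ be equal to $1$ on $B_p(r)$ and to $0$ outside $B_p(r+L/2)$, with $|\nabla\eta|\le2/L$. By \eqref{main},
\[
J:=\int u\eta^4|\nabla\log u|^4\le C_0\Big(4\lambda+\frac{16}{L^4}\Big)\le5C_0\lambda\le\frac1{64}.
\]
We use $\eta^2\sqrt u$ as a test function for $\mu(r')$. Since $\int u\le1$ and $L\ge32$,
\begin{align*}
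\frac14\int u\eta^4\le\int\big|\nabla(\eta^2\sqrt u)\big|^2
&\le\frac12\int u\eta^4|\nabla\log u|^2+8\int u\eta^2|\nabla\eta|^2\\
&\le\frac12\sqrt J+\frac{32}{L^2}\le\frac18 .
\end{align*}
So $\int u\eta^4\le\frac12$. Now multiply \eqref{res} by $\eta^4$ and integrate. Since $\eta=1$ on the support of $\psi$, H\"older's inequality gives
\[
\frac\lambda2\le\lambda\int(\psi-u)\eta^4=\int\langle\nabla u,\nabla\eta^4\rangle\le\frac8L\int u\,\eta\,|\nabla\log u|\le\frac8L J^{1/4}\le\frac\lambda4 .
\]
This contradiction proves the claim.

Put $r_0=R/2$. As long as $r_i\le R$, define $\ell_i=L/\sqrt{\mu(r_i)}$ and $r_{i+1}=r_i+\ell_i$. The steps $\ell_i$ are nondecreasing, so there is a first $j$ with $r_{j+1}>R$. By the claim, $\ell_{i+1}\ge2\ell_i$ for $i<j$. Therefore
\[
\frac R2<\sum_{i=0}^j\ell_i\le2\ell_j ,
\]
and $\mu(R)\le\mu(r_j)=L^2/\ell_j^2\le16L^2/R^2$.
\end{proof}

\section{Structure of CMC hypersurfaces of finite index}

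Combining the two preceding sections, we obtain the local estimate.

\begin{thm}\label{radius}(Th.\ref{B}) Let $n=3,4$ or $5$, let $\tau>\tau_n$, and let $N^{n+1}$ satisfy $\tilde K\ge-k$ with $k\ge0$. Let $M$ be a two-sided CMC hypersurface immersed in $N$ with $H^2\ge\tau k$. If $B_p(r)$ is relatively compact and strongly stable, then
\begin{equation}\label{chain}
n\Big(1-\frac1\tau\Big)H^2\le\inf_{B_p(r)}\big(\tRic(\nu,\nu)+|A|^2\big)\le\lambda_1(B_p(r))\le\frac{C_1}{r^2},
\end{equation}
where $C_1=C_1(n,\tau)$.
\end{thm}

\begin{proof} The first inequality follows from \eqref{pot}, since $\Lambda\ge(1-1/\tau)H^2$. The second is immediate from strong stability. The third follows from Propositions \ref{rellich} and \ref{eigen}.
\end{proof}

Thus in a compact strongly stable hypersurface with boundary that satisfies these curvature hypotheses with $H\ne0$, every point lies within distance $C(n,\tau)/|H|$ of the boundary. We now turn to complete hypersurfaces.

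\begin{thm}\label{index}(Th.\ref{C}) Let $N$ and $M$ be as in Theorem \ref{radius}. Suppose that $M$ is complete and has finite index, and that
\[
\sigma:=\inf_M\big(\tRic(\nu,\nu)+|A|^2\big)>0 .
\]
Then $M$ is compact and $\diam M\le4\sqrt{C_1/\sigma}\ \Ind(M)$. The condition on $\sigma$ holds whenever $H\ne0$, because $\sigma\ge n(1-1/\tau)H^2$.
\end{thm}

\begin{proof} Let $r=2\sqrt{C_1/\sigma}$ and $m=\Ind(M)$. All balls of $M$ are relatively compact. By \eqref{chain} no ball of radius $r$ is strongly stable, so each of them supports a function with $Q<0$.

Suppose that two points of $M$ are at distance at least $2rm$. A minimizing geodesic between them contains $m+1$ points whose mutual distances are at least $2r$. The open balls of radius $r$ about these points are disjoint, so $Q$ is negative definite on a space of dimension $m+1$. This is impossible. Hence $\diam M\le2rm$, and $M$ is compact by completeness.
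\end{proof}

\begin{rema} For $H=0$ the conclusion that $M$ is compact is not the new part of Theorem \ref{index}; compare Catino, Mastrolia and Roncoroni \cite{cmr} and Miranda \cite{mi}.
\end{rema}

\begin{thm}\label{six}(Th.\ref{A}) Let $N^6$ be a Riemannian manifold with $\tilde K\ge0$, and let $M$ be a complete CMC hypersurface immersed in $N$ with $H\neq0$. If $M$ has finite index, then it is compact. If $M$ is weakly stable, then $\diam M\le C/|H|$ for a universal constant $C$.
\end{thm}

\begin{proof} Apply Theorem \ref{index} with $n=5$, $k=0$ and $\tau=2$, and recall that a weakly stable hypersurface has index at most one.
\end{proof}

\begin{cor}\label{hyp}(Cor.\ref{D}) Let $M$ be a complete CMC hypersurface immersed in $\mathbb H^{n+1}$, $n=3,4,5$, with $H^2>\tau_n$. If $M$ has finite index, then it is compact. If $M$ is weakly stable, then it is a geodesic sphere.
\end{cor}

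\begin{proof} Compactness follows from Theorem \ref{index} with $k=1$ and $\tau=H^2$. Barbosa, do Carmo and Eschenburg \cite[Theorem 1.2]{bdce} proved that a compact weakly stable CMC hypersurface immersed in a simply connected space form is a geodesic sphere.
\end{proof}

\end{document}
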